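\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\exc}{\mathrm{Exc}}
\newcommand{\core}{\mathrm{core}}

\title[Bebutov--Kakutani theorem beyond connected groups]
{The Bebutov--Kakutani Dynamical Embedding Theorem beyond Connected Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

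\begin{document}

\begin{abstract}
We determine the compactly generated locally compact groups for which the Bebutov--Kakutani embedding theorem holds
in its generic form: they are exactly the groups without nontrivial discrete quotients.
Such a group $G$ may be totally disconnected. An action of $G$ on a compact metrizable space equivariantly embeds in
the space of one-Lipschitz functions $G\to [0,1]$ if and only if its fixed point set embeds in $[0,1]$.
For an arbitrary compactly generated group, we show that every obstruction to embedding lies in the closure of the orbits
on which the group acts through a pro-discrete, locally pro-$p$ quotient.
All free actions of a compact metrizable group embed if and only if the group is not virtually pro-$p$ for any prime $p$.
\end{abstract}

\maketitle

\section{Introduction} \label{section: introduction}

\subsection{The Bebutov--Kakutani theorem and connected groups} \label{subsection: background}

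This paper asks which groups satisfy the Bebutov--Kakutani embedding theorem.
We begin with what is known for connected groups. The new results are stated in \S\ref{subsection: main results}.

Unless we say otherwise, a \emph{group} $G$ is locally compact, Hausdorff and second countable,
and a \emph{quotient} is a quotient by a closed normal subgroup.
We fix an arbitrary compatible right-invariant metric $d$ on $G$.
A \textbf{$G$-space} is a compact metrizable space $X$ with a continuous action of $G$.
For a subgroup $L\subset G$, we write $X^L$ for the set of points fixed by $L$, and $\fix(X)=X^G$.

Put $I=[0,1]$ and give $\R^m$ the maximum norm.
The group $G$ acts on $C(G,\R^m)$, equipped with the compact-open topology, by $(g\varphi)(h)=\varphi(hg)$.
The one-Lipschitz maps $G\to I^m$ form a compact invariant subset $\lip_1(G,I^m)$.
Every equivariant continuous map $X\to C(G,\R^m)$ has the form
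\[ J_f(x)(g)=f(gx) \qquad (x\in X,\ g\in G) \]
for a unique $f\in C(X,\R^m)$. We call $f$ a \textbf{generator} of $X$ if $J_f$ is injective.
Thus $X$ equivariantly embeds in $C(G,\R^m)$ exactly when it has an $\R^m$-valued generator.

The following theorem is due to Bebutov \cite{Bebutov} and Kakutani \cite{Kakutani} for $G=\R$,
to Chen \cite{Chen} for connected Lie groups, and to Jaworski \cite{Jaworski} in general.

\begin{theorem}[Bebutov, Kakutani, Jaworski, Chen] \label{theorem: classical}
Let $G$ be connected. A $G$-space $X$ equivariantly embeds in $C(G,\R)$ if and only if $\fix(X)$ topologically embeds in $I$.
\end{theorem}

For $G=\R$, Gutman, Jin and Tsukamoto \cite{GJT} replaced $C(G,\R)$ by the compact space $\lip_1(G,I)$.
Gutman, Huo and Tsukamoto \cite{GHT} did the same for $G=\R^n$ and raised the question for connected Lie groups.
It was answered in \cite{GHO}.

\begin{theorem}[Gutman--Huo--Ouyang] \label{theorem: GHO}
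Let $G$ be a connected Lie group. A $G$-space $X$ equivariantly embeds in $\lip_1(G,I)$ if and only if $\fix(X)$ topologically embeds in $I$.
\end{theorem}

All these results rest on one-parameter subgroups, and they are false for $G=\Z$.
There mean dimension is an obstruction \cite{LW}, and positive results require a dimension bound \cite{Lindenstrauss,GT,Shi}.
A subtler obstruction was found by Dranishnikov and Levin \cite{DL}, who constructed a free isometric $\Z$-action that embeds in no
cubical shift $(I^m)^{\Z}$; see also \cite{Meyerovitch}.
Between the connected groups and the discrete ones lie the $p$-adic Lie groups, the automorphism groups of trees and the profinite groups.
They have no one-parameter subgroups, and to our knowledge no theorem of Bebutov--Kakutani type was known for any of them.

\begin{problem} \label{problem: main}
For which groups does the Bebutov--Kakutani theorem hold? When it fails, which part of a $G$-space carries the obstruction?
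\end{problem}

\subsection{Disconnected groups and the main results} \label{subsection: main results}

The Baire category proof of Theorem \ref{theorem: classical} produces many generators (see \cite[\S 3]{GHO}).
Accordingly, we say that $G$ satisfies the \textbf{generic Bebutov--Kakutani theorem} if, for every $G$-space $X$ and every topological embedding
$\iota\colon \fix(X)\to\R$, the generators are uniformly dense among the continuous extensions of $\iota$ to $X$.
Our first result shows that connectedness is not the relevant hypothesis.

\begin{theorem} \label{theorem: classification}
A compactly generated group $G$ satisfies the generic Bebutov--Kakutani theorem if and only if it has no nontrivial discrete quotient.
Moreover:
\begin{enumerate}
\item If $G$ has no nontrivial discrete quotient, then a $G$-space $X$ equivariantly embeds in $\lip_1(G,I)$ if and only if
$\fix(X)$ topologically embeds in $I$.
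\item If $G$ has a nontrivial discrete quotient which is sofic (for instance finite or amenable),
then some $G$-space without fixed points does not equivariantly embed in $C(G,\R)$.
\end{enumerate}
\end{theorem}

Statement (1) contains Theorems \ref{theorem: classical} and \ref{theorem: GHO}. Its main interest lies in the totally disconnected examples.
It applies to $\mathrm{SL}_n(\mathbb{Q}_p)$ and $\mathrm{SL}_n(\mathbb{F}_q((t)))$ for $n\geq 2$.
(An open normal subgroup contains all small elementary matrices, hence all elementary matrices by diagonal conjugation.)
It also applies to every non-discrete compactly generated topologically simple group, such as the group of type-preserving automorphisms
of a locally finite regular tree of degree at least three \cite{Tits}.

The second half of Problem \ref{problem: main} has an answer which involves prime numbers.
Call a group \textbf{pro-discrete} if its compact open normal subgroups form a neighborhood basis of the identity.
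Call it \textbf{$p$-discrete}, for a prime $p$, if these subgroups can be taken to be pro-$p$ groups.
Discrete groups are $p$-discrete for every $p$. A compact group is $p$-discrete exactly when it is \emph{virtually pro-$p$},
that is, when it has an open pro-$p$ subgroup.

A point of a $G$-space $X$ is \textbf{exceptional} if it is fixed by a closed normal subgroup $L$ such that $G/L$ is $p$-discrete for some prime $p$.
We denote by $\exc(X)$ the closure of the set of exceptional points. It is an invariant set containing $\fix(X)$.

\begin{theorem}[Main theorem] \label{theorem: main}
Let $G$ be a compactly generated group, $X$ a $G$-space and $m\geq 1$.
\begin{enumerate}
\item If $f_0\colon \exc(X)\to\R^m$ is a generator of $\exc(X)$, then a generic continuous extension of $f_0$ to $X$ is a generator of $X$.
\item $X$ equivariantly embeds in $\lip_1(G,I^m)$ if and only if $\exc(X)$ equivariantly embeds in $C(G,\R^m)$.
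\end{enumerate}
\end{theorem}

Here \emph{generic} means belonging to a suitable dense $G_\delta$ set. No assumption is made on the dimension of $X$ or on the stabilizers.
For example, $\exc(X)$ is the fixed set of the identity component when $G$ is a Lie group,
and the fixed set of $\mathrm{SL}_n(\mathbb{Q}_p)$ when $G=\mathrm{GL}_n(\mathbb{Q}_p)$.
If $G$ is not $p$-discrete for any $p$, then \emph{every} free $G$-space embeds in $\lip_1(G,I)$.

The prime numbers are not an artifact of the proof, as the case of compact groups shows.

\begin{theorem} \label{theorem: compact}
Let $K$ be a compact metrizable group.
\begin{enumerate}
\item Every free $K$-space equivariantly embeds in $\lip_1(K,I)$ if and only if $K$ is not virtually pro-$p$ for any prime $p$.
\item Every $K$-space without finite orbits equivariantly embeds in $\lip_1(K,I)$ if and only if $K$ has no infinite quotient
which is virtually pro-$p$ for some prime $p$.
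\end{enumerate}
\end{theorem}

Let $\Z_p$ denote the $p$-adic integers. Then all free actions of $\Z_2\times\Z_3$ embed, although this fails for $\Z_2$ and for $\Z_3$.
The main theorem also shows that an example like that of \cite{DL} has to contain $p$-adic orbits.
Recall that each orbit closure of an isometry of a compact metric space is a compact abelian group.

\begin{corollary} \label{corollary: isometry}
Let $T$ be an isometry of a compact metric space $X$. If no orbit closure is a virtually pro-$p$ group, for any prime $p$,
then $(X,T)$ equivariantly embeds in the shift on $I^{\Z}$.
\end{corollary}

We give no criterion for the embeddability of $\exc(X)$ itself, which includes the embedding problem for all finitely generated discrete groups.
Two further points remain open here.

\begin{problem}
Which groups that are not compactly generated satisfy the generic Bebutov--Kakutani theorem?
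(Remark \ref{remark: other groups} gives examples.) Can soficity be omitted from Theorem \ref{theorem: classification}\,(2)?
\end{problem}

\subsection{Strategy of the proof} \label{subsection: strategy}

A continuous function on $X$ hardly changes under group elements close to the identity.
We perturb it by a small multiple of a function which changes a lot under such elements, along the orbit of $x$,
but behaves differently along the orbit of $y$. This distinguishes $x$ from $y$.
There are three sources of rapidly changing functions.

The first, a one-parameter subgroup, is classical.
The second is conjugation. Call $\ell\in G$ \textbf{infinitesimal} if there are $n_j, g_j\in G$ with
\[ n_j\to e, \qquad g_jn_jg_j^{-1}\to \ell. \]
A function that changes under $\ell$, composed with $g_j$, changes under $n_j$. This is in the spirit of the Mautner phenomenon \cite{Mautner}.
The third source is topological: theorems of Borsuk--Ulam type fail for finite groups whose order is not close to a prime power.

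To be precise, let $Y$ be a closed invariant subset of a $G$-space $X$ (possibly empty), let $f_0\in C(Y,\R^m)$, and set
\[ \CC=\{f\in C(X,\R^m)\mid f|_Y=f_0\}. \]
By the Tietze theorem this is a nonempty complete metric space for the uniform distance. For closed sets $A,B\subset X$ put
\[ \CC(A,B)=\{f\in\CC\mid J_f(A)\cap J_f(B)=\emptyset\}. \]
A pair $(x,y)\in X\times X$ is \textbf{resolvable} if $x$ and $y$ have closed neighborhoods $A$ and $B$ such that $\CC(A,B)$ is open and dense in $\CC$.
Countably many products $A\times B$ of this kind cover all the resolvable pairs, by the Lindel\"of property. Hence
\begin{equation} \label{eq: generic}
\text{a generic $f\in\CC$ satisfies $J_f(x)\neq J_f(y)$ for all resolvable $(x,y)$.}
\end{equation}

The main theorem is deduced from three propositions.

\begin{proposition} \label{proposition: flows and conjugation}
Let $x\in X\setminus Y$ and $y\in X\setminus\{x\}$. If $x$ is moved by a one-parameter subgroup or by an infinitesimal element of $G$,
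then $(x,y)$ is resolvable.
\end{proposition}

\begin{proposition} \label{proposition: pro-discrete}
Suppose that $G$ is pro-discrete and $Y\supset\exc(X)$. Then $(x,y)$ is resolvable for all $x\in X\setminus Y$ and $y\in X\setminus\{x\}$.
\end{proposition}

\begin{proposition} \label{proposition: filter}
For every $f\in C(X,\R)$ there is $F\in C(X,I)$ such that $J_F(X)\subset\lip_1(G,I)$, and such that $J_F(x)=J_F(y)$ implies $J_f(x)=J_f(y)$.
\end{proposition}

The next lemma says that the three sources cover all cases. It is the only place where compact generation is used.
A closely related argument appears in \cite[\S 4]{CM}.

\begin{lemma} \label{lemma: trichotomy}
A compactly generated group with no nontrivial one-parameter subgroup and no nontrivial infinitesimal element is pro-discrete.
\end{lemma}

\begin{proof}
A nontrivial connected locally compact group has a nontrivial one-parameter subgroup \cite[Chapter IV]{MZ}.
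So the group, say $G$, is totally disconnected, and its compact open subgroups form a neighborhood basis of $e$ (van Dantzig's theorem).
Let $K$ be one of them. It suffices to show that $K'=\bigcap_{g\in G}gKg^{-1}$ is open.

If it is not, there are $n_j\in K\setminus K'$ with $n_j\to e$. Let $S$ be a compact symmetric generating set.
Choose $g_j$ of minimal word length in $S$ such that $g_jn_jg_j^{-1}\notin K$. By minimality, $g_jn_jg_j^{-1}$ lies in the compact set
$\{sks^{-1}\mid s\in S,\ k\in K\}\setminus K$. Any accumulation point of this sequence is a nontrivial infinitesimal element, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}, assuming Propositions \ref{proposition: flows and conjugation}--\ref{proposition: filter}]
We prove (1). Take $Y=\exc(X)$. For $f\in\CC$, call $(x,y)$ a \emph{double point} of $f$ if $x\neq y$ and $J_f(x)=J_f(y)$.
Since $f_0$ is a generator, at least one of $x,y$ then lies outside $Y$.

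Let $\mathcal{N}$ be the family of closed normal subgroups $L$ such that, for a generic $f\in\CC$, all double points of $f$ lie in $X^L\times X^L$.
It contains the trivial subgroup. By second countability, the closed subgroup generated by all members of $\mathcal{N}$ is topologically
generated by countably many of them, so it belongs to $\mathcal{N}$. Denote this largest member by $L$.

The group $\bar G=G/L$ acts on $X^L$. Let $\bar\CC$ be the space of continuous maps $X^L\to\R^m$ which agree with $f_0$ on $Y\cap X^L$.
The restriction map $\CC\to\bar\CC$ is continuous. It is also open: a small function on $X^L$ which vanishes on $Y\cap X^L$ extends by zero over $Y$,
and then to an equally small function on $X$. So the preimage of a dense $G_\delta$ set is a dense $G_\delta$ set.
Applying \eqref{eq: generic} to the data $(\bar G, X^L, Y\cap X^L)$, we obtain:
\begin{equation} \label{eq: generic on XL}
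\text{for a generic $f\in\CC$, every double point lies in $X^L\times X^L$ and is not resolvable there.}
\end{equation}

Suppose that $T\subset\bar G$ is a nontrivial one-parameter subgroup, or consists of one nontrivial infinitesimal element.
Let $L'\supsetneq L$ be the preimage in $G$ of the closed normal subgroup generated by $T$.
Take $f$ as in \eqref{eq: generic on XL} and a double point $(x,y)$ with $x\notin Y$.
Every $(gx,gy)$ is also a double point, so $T$ fixes $gx$ by Proposition \ref{proposition: flows and conjugation}. Therefore $x\in X^{L'}$.
If $y\notin Y$, then $y\in X^{L'}$ for the same reason. If $y\in Y$, then $J_f(y)=J_f(x)$ is fixed by $L'$, and $y\in X^{L'}$
because $J_f$ is injective on $Y$. Thus $L'\in\mathcal{N}$, which contradicts the choice of $L$.

By Lemma \ref{lemma: trichotomy}, $\bar G$ is pro-discrete.
The exceptional points of the $\bar G$-space $X^L$ are exceptional for $G$, so they lie in $Y\cap X^L$.
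Now Proposition \ref{proposition: pro-discrete} and \eqref{eq: generic on XL} show that a generic $f\in\CC$ has no double point. This is (1).

In (2), only the ``if'' part needs an argument. By (1) there is a generator $X\to\R^m$,
and we apply Proposition \ref{proposition: filter} to each of its coordinates.
\end{proof}

Proposition \ref{proposition: filter} is proved in \S\ref{section: filter}.
The topological input is prepared in \S\ref{section: finite groups},
and Propositions \ref{proposition: flows and conjugation} and \ref{proposition: pro-discrete} are proved in \S\ref{section: propositions}.
In \S\ref{section: obstructions} we construct non-embeddable actions and finish the proofs of the remaining statements.

\section{A Lipschitz filter for locally compact groups} \label{section: filter}

In this section we prove Proposition \ref{proposition: filter}.
The idea of passing from continuous to Lipschitz embeddings by an injective smoothing operator is due to Gutman, Huo and Ouyang \cite{GHO},
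who used the heat flow of a connected Lie group. We use an elementary operator on each Lie quotient of an open subgroup,
and then assemble these operators.

By the Gleason--Yamabe theorem \cite{MZ,Tao}, $G$ has an open subgroup $G'$ and compact normal subgroups $M_1\supset M_2\supset\cdots$ of $G'$
such that $\bigcap_n M_n=\{e\}$ and each $G_n=G'/M_n$ is a Lie group, possibly disconnected or discrete.
Let $\pi_n\colon G'\to G_n$ be the projection, and let $C_n\subset C(X,\R)$ be the space of $M_n$-invariant functions.
For $u\in C_n$, $h\in G_n$ and $z\in X$, the value $u(hz)$ is well defined by lifting $h$ to $G'$.

For $x,y\in X$ put
\[ \mathcal{A}_{x,y}=\{u\in C(X,\R)\mid J_u(x)=J_u(y)\}. \]
This is a closed linear subspace. It contains the constants and is invariant under $u\mapsto u\circ g$ for all $g\in G$.

\begin{lemma} \label{lemma: Lie filter}
For each $n$ there is an operator $R_n\colon C_n\to C_n$, obtained by integrating the operators $u\mapsto u\circ h$ against a finite measure on $G_n$,
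with the following properties for every $u\in C_n$.
\begin{enumerate}
\item If $R_nu\in\mathcal{A}_{x,y}$, then $u\in\mathcal{A}_{x,y}$.
\item There is a constant $C$ with $|R_nu(gz)-R_nu(z)|\leq C\,d(g,e)$ for all $g\in G$ and $z\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G_n$ is discrete, then $M_n$ is open and the identity operator will do. Otherwise let $w_1,\dots,w_k$ be a basis of the Lie algebra of $G_n$.
Choose $\delta>0$ so small that $(t_1,\dots,t_k)\mapsto\exp(t_1w_1)\cdots\exp(t_kw_k)$ is a chart on a neighborhood of $[0,2\delta]^k$. Define
\[ S_iu(z)=\int_0^\delta e^{-t}\,u(\exp(tw_i)z)\,dt, \qquad R_n=S_k^2\cdots S_1^2. \]

For (1) it is enough to treat a single $S_i$. Suppose $S_iu\in\mathcal{A}_{x,y}$, fix $g\in G$, and put
$\psi(t)=u(\exp(tw_i)gx)-u(\exp(tw_i)gy)$. Then $\int_s^{s+\delta}e^{-t}\psi(t)\,dt=0$ for every $s\in\R$.
Differentiation gives $\psi(s+\delta)=e^{\delta}\psi(s)$. Since $\psi$ is bounded, it vanishes. In particular $u(gx)=u(gy)$.

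For (2), note that the convolution square of $e^{-t}\mathbf{1}_{[0,\delta]}(t)$ is a Lipschitz function supported in $[0,2\delta]$.
Therefore $R_nu(z)=\int_{G_n}u(hz)\kappa(h)\,dh$, where $dh$ is a right Haar measure and $\kappa$ is compactly supported and Lipschitz in local coordinates.
Choose a norm on the Lie algebra and $a>0$ such that $\exp$ is a chart on a neighborhood of $\{\|w\|\leq 2a\}$.
If $g\in G'$ and $\pi_n(g)=\exp w$ with $\|w\|<a$, then
\[ |R_nu(gz)-R_nu(z)|\leq\|u\|_\infty\int_{G_n}|\kappa(h\exp(-w))-\kappa(h)|\,dh\leq C_1\|w\|. \]
We compare $\|w\|$ with $d(g,e)$ as in \cite{GHO}. The compact set $\pi_n^{-1}(\exp\{a\leq\|w'\|\leq 2a\})$ has a positive distance $c$ from $e$.
If $w\neq0$, this set contains $g^j$ for $j=\lceil a/\|w\|\rceil\leq 2a/\|w\|$.
By right invariance $c\leq d(g^j,e)\leq j\,d(g,e)$, so $\|w\|\leq(2a/c)\,d(g,e)$.
This proves (2) for $g$ in a neighborhood of $e$. For the other $g$ it follows from the boundedness of $R_nu$.
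\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: filter}]
Let $E_nu(z)=\int_{M_n}u(hz)\,dh$, using the Haar probability measure, and let $E_0=0$.
The operators $P_n=E_n-E_{n-1}$ $(n\geq1)$ map $C(X,\R)$ into $C_n$ and preserve every $\mathcal{A}_{x,y}$.
They satisfy $P_nP_j=0$ for $n\neq j$ and $P_n^2=P_n$, and $\sum_nP_nf=f$ uniformly.
Since the groups $M_n$ are normal in $G'$, each $P_n$ commutes with $u\mapsto u\circ g$ for $g\in G'$, and hence with $R_j$ on $C_j$.

Set
\[ F=\frac12+\sum_{n\geq1}c_nR_nP_nf \]
with $c_n>0$. If the $c_n$ decrease fast enough, then $F\in C(X,I)$, and $|F(gz)-F(z)|\leq d(g,e)$ by Lemma \ref{lemma: Lie filter}\,(2).
Consequently $|F(gz)-F(hz)|\leq d(gh^{-1},e)=d(g,h)$, that is, $J_F(X)\subset\lip_1(G,I)$.

Suppose $F\in\mathcal{A}_{x,y}$. Then $c_nR_nP_nf=P_n(F-\frac12)\in\mathcal{A}_{x,y}$ for all $n$.
Lemma \ref{lemma: Lie filter}\,(1) gives $P_nf\in\mathcal{A}_{x,y}$, and summing over $n$ gives $f\in\mathcal{A}_{x,y}$.
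\end{proof}

\section{Functions which are constant on no orbit} \label{section: finite groups}

\subsection{Finite groups} \label{subsection: finite groups}

Call a positive integer \textbf{special} if it equals $p^k$ or $2p^k$ for a prime $p$ and some $k\geq0$. Divisors of special integers are special.
For a subgroup $H$ of a group $Q$, let $\core_Q(H)$ be the intersection of its conjugates.
Thus $Q/\core_Q(H)$ is the permutation group induced by $Q$ on $Q/H$.

\begin{proposition} \label{proposition: finite}
Let $Q$ be a finite group and $Z$ a $Q$-space. Suppose that for no $z\in Z$ the permutation group induced by $Q$ on the orbit $Qz$ has special order.
Then there is $h\in C(Z,\R)$ which is constant on no orbit.
\end{proposition}

The method belongs to the theory of finite transformation groups. Equivariant self-maps of degree zero go back to Conner and Floyd \cite{CF}.
For their relation to the failure of Borsuk--Ulam theorems see \cite{Ozaydin,Bartsch}, and see \cite{AK} for the special role of $2p^k$.
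The congruence below is that of Dress \cite{Dress}, used in a similar way in \cite{LM}. We include a full proof of the form we need.

Let $V$ be the space of functions $Q\to\R$ with mean zero, with the action $(g\varphi)(h)=\varphi(hg)$, and let $S$ be its Euclidean unit sphere.
For a subgroup $H$, the fixed set $S^H$ is a sphere of dimension $[Q:H]-2$.
Let $\mathcal{F}$ be the family of subgroups $H$ for which $[Q:\core_Q(H)]$ is not special.
It is closed under conjugation and under passing to subgroups. Its members have index at least three.

\begin{lemma} \label{lemma: degree zero}
There is an equivariant map $\phi\colon S\to S$ whose restriction $S^H\to S^H$ is null-homotopic for every $H\in\mathcal{F}$.
\end{lemma}

\begin{proof}
By Hopf's theorem it suffices to make the degrees zero. Degrees multiply under composition, so we may treat one $H\in\mathcal{F}$ at a time.
The two claims below finish the proof: by the second we can make the right-hand side of the first equal to zero.

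\begin{claim}
Assign an integer $n_L$ to each subgroup $L$ of index at least three. Then there is an equivariant map $\phi\colon S\to S$ with
\[ \deg(\phi|_{S^H})=1+\sum_Ln_L\,|(Q/L)^H|. \]
\end{claim}

\begin{proof}
If $[Q:L]\geq3$, infinitely many points of $S$ have stabilizer exactly $L$, namely the functions on $Q/L$ with distinct values.
Choose $|n_L|$ such points for each $L$, all in different orbits. Choose $r>0$ so small that the closed geodesic balls of radius $2r$
around the points of these orbits are pairwise disjoint. Let $\phi$ be the identity outside these balls.

Let $v$ be a chosen point, with stabilizer $L$. We use polar coordinates $(t,w)$ for the point $(\cos t)v+(\sin t)w$, where $w\perp v$ is a unit vector.
If $n_L<0$, let $\rho$ be the identity of $v^\perp$. If $n_L>0$, let $\rho$ be the reflection of $v^\perp$ along an $L$-fixed unit vector;
there is one because $\dim V^L\geq2$. On the ball around $v$ define
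\[ \phi(t,w)=\begin{cases}(\pi(1-t/r),\,\rho w)&(0\leq t\leq r),\\ (2(t-r),\,w)&(r\leq t\leq2r).\end{cases} \]
This map is continuous and $L$-equivariant, and it is the identity on the boundary. Extend it equivariantly to the translated balls.

The ball around $gv$ meets $S^H$ exactly when $gL\in(Q/L)^H$.
Take a point of $S^H$ which lies outside all the balls and is not antipodal to a center.
It is its own preimage, with local degree $1$. It has one further preimage in $S^H$ in each ball that meets $S^H$.
The local degree there is $-\det\rho$, because the radial direction is reversed and the reflecting vector is fixed by $g^{-1}Hg\subset L$.
Adding the local degrees proves the claim.
\end{proof}

\begin{claim}
For every prime $p$ there is a subgroup $L$ of index at least three such that $p$ does not divide $|(Q/L)^H|$.
\end{claim}

\begin{proof}
Let $H'$ be the subgroup generated by the elements of $H$ of order prime to $p$. It is normal in $H$, and $H/H'$ is a $p$-group.
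Let $N$ be the normalizer of $H'$ in $Q$, and let $L/H'$ be a Sylow $p$-subgroup of $N/H'$.
All elements of $L$ of order prime to $p$ lie in $H'$. So $H'$ is characteristic in $L$, and it is the only conjugate of $H'$ contained in $L$.
Hence $(Q/L)^{H'}=N/L$, a set of cardinality prime to $p$. The $p$-group $H/H'$ acts on this set, so
\[ |(Q/L)^H|\equiv|N/L|\not\equiv0\pmod p. \]
If $[Q:L]\leq2$, then $L$ is normal in $Q$, and so is $H'$. Then $[Q:\core_Q(H)]$ divides the special integer $[Q:H']$, contrary to $H\in\mathcal{F}$.
\end{proof}
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: finite}]
Every stabilizer $Q_z$ belongs to $\mathcal{F}$.
Each $z\in Z$ has an open $Q_z$-invariant neighborhood $U_z$ with $gU_z\cap U_z=\emptyset$ for $g\notin Q_z$,
and hence an equivariant map $QU_z\to Q/Q_z$.
A finite cover by the sets $QU_z$ and an invariant partition of unity give an equivariant map from $Z$ to a join
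\[ W=Q/H_1*\cdots*Q/H_s,\qquad H_i\in\mathcal{F}. \]
The stabilizer of a simplex of $W$ belongs to $\mathcal{F}$ and fixes that simplex pointwise.

We build an equivariant map $W\to S$ on one orbit of simplices at a time, in order of increasing dimension.
A vertex with stabilizer $H$ is sent to any point of $S^H$.
For a simplex $\sigma$ of positive dimension with stabilizer $H$, the map constructed so far sends $\partial\sigma$ into $S^H$.
Compose that entire map with the map $\phi$ of Lemma \ref{lemma: degree zero}.
Then $\partial\sigma\to S^H$ becomes null-homotopic, so it extends over $\sigma$, and equivariantly over the orbit of $\sigma$.

After finitely many steps we obtain an equivariant map $\Psi\colon Z\to S$. Put $h(z)=\Psi(z)(e)$.
Then $h(gz)=\Psi(z)(g)$, which is a nonzero function of $g$ with mean zero.
\end{proof}

\subsection{Profinite groups} \label{subsection: profinite groups}

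\begin{corollary} \label{corollary: profinite}
Let $N$ be a metrizable profinite group and $Z$ an $N$-space. Suppose that $N/\core_N(N_z)$ is not virtually pro-$p$ for any $z\in Z$ and any prime $p$.
Then there is $h\in C(Z,I)$ which takes both values $0$ and $1$ on every orbit.
\end{corollary}

\begin{proof}
Let $M_1\supset M_2\supset\cdots$ be open normal subgroups of $N$ with trivial intersection.
Let $c_i(z)$ be the order of $N/\core_N(N_zM_i)$. This is the permutation group induced by $N/M_i$ on the orbit of the image of $z$ in $Z/M_i$.
The inverse limit of these groups is $N/\core_N(N_z)$, and $c_i(z)$ divides $c_{i+1}(z)$.

If all the $c_i(z)$ were special, they would have the form $p^k$ or $2p^k$ with one prime $p$ independent of $i$.
The inverse limit would then have a pro-$p$ subgroup of index at most two. So some $c_i(z)$ is not special.
The compact set $N\setminus N_zM_i$ contains no element fixing $z$. Hence $N_{z'}\subset N_zM_i$ for all $z'$ near $z$,
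and $c_i(z)$ divides $c_j(z')$ for such $z'$ and all $j\geq i$.
By compactness, there is one index $j$ such that $c_j(z)$ is non-special for all $z\in Z$.

Apply Proposition \ref{proposition: finite} to the action of $N/M_j$ on $Z/M_j$, and pull the resulting function back to a function $h_0$ on $Z$.
Then
\[ h(z)=\frac{h_0(z)-\min_{Nz}h_0}{\max_{Nz}h_0-\min_{Nz}h_0} \]
is continuous and has the required property.
\end{proof}

\section{Proofs of Propositions \ref{proposition: flows and conjugation} and \ref{proposition: pro-discrete}} \label{section: propositions}

We return to the notation $X,Y,f_0,\CC$ of \S\ref{subsection: strategy}. For $v\in C(X,\R)$ and $n,g\in G$, put
\[ \Delta_{n,g}v(z)=v(ngz)-v(gz). \]

\begin{lemma} \label{lemma: oscillation}
Let $A,B\subset X$ be closed. Suppose that for every neighborhood $N$ of $e$ there is $v\in C(X,[-1,1])$, vanishing on $Y$, such that
for each $(x',y')\in A\times B$ there are $n\in N$ and $g\in G$ with
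\begin{equation} \label{eq: oscillation}
|\Delta_{n,g}v(x')-\Delta_{n,g}v(y')|\geq\frac12.
\end{equation}
Then $\CC(A,B)$ is open and dense in $\CC$.
\end{lemma}

\begin{proof}
If $f\in\CC(A,B)$, compactness gives a finite set $T\subset G$ and $c>0$ such that $\max_{g\in T}\|f(gx')-f(gy')\|\geq c$ on $A\times B$.
So $\CC(A,B)$ is open.

Let $f\in\CC$ and $\varepsilon>0$, and let $f_1$ be the first coordinate of $f$.
Choose $N$ such that $|f_1(nz)-f_1(z)|<\varepsilon/4$ for all $n\in N$ and $z\in X$, and take the corresponding $v$.
Replace $f_1$ by $f_1'=f_1+\varepsilon v$. The new map belongs to $\CC$ and is within $\varepsilon$ of $f$.
For $x',y',n,g$ as in \eqref{eq: oscillation},
\[ |\Delta_{n,g}f_1'(x')-\Delta_{n,g}f_1'(y')|>\frac\varepsilon2-2\cdot\frac\varepsilon4=0. \]
Thus the new map belongs to $\CC(A,B)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: flows and conjugation}]
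\emph{Infinitesimal elements.}
Suppose $\ell x\neq x$, where $g_jn_jg_j^{-1}\to\ell$ and $n_j\to e$.
Choose $u\in C(X,I)$ with $u(x)=1$ and $u=0$ on $Y\cup\{\ell x,y\}$. The continuous function
\[ \Theta(h,x',y')=\bigl(u(hx')-u(x')\bigr)-\bigl(u(hy')-u(y')\bigr) \]
satisfies $\Theta(\ell,x,y)=-1-u(\ell y)\leq-1$.
So $\Theta\leq-1/2$ on $W\times A\times B$, for a neighborhood $W$ of $\ell$ and closed neighborhoods $A,B$ of $x,y$.

Given $N$, choose $j$ with $n_j\in N$ and $g_jn_jg_j^{-1}\in W$, and put $v=u\circ g_j$. It vanishes on the invariant set $Y$.
For $(x',y')\in A\times B$ we have
\[ \Delta_{n_j,g_j^{-1}}v(x')-\Delta_{n_j,g_j^{-1}}v(y')=\Theta(g_jn_jg_j^{-1},x',y')\leq-\frac12. \]
Lemma \ref{lemma: oscillation} applies.

\emph{One-parameter subgroups.}
This case is classical, and we include a short argument. Suppose $a_sx\neq x$ for a one-parameter subgroup $(a_t)$ and some $s>0$.
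Choose $u\in C(X,\R)$ with $u(a_sx)-u(x)=2$, and put $\tau(z)=\int_0^su(a_tz)\,dt$. Then
\[ \frac{d}{dt}\tau(a_tz)=u(a_sa_tz)-u(a_tz). \]
Choose $\chi\in C(X,I)$ which equals $1$ near $x$, and equals $0$ on $Y$ and near $y$.
There are closed neighborhoods $A,B$ of $x,y$ and $\delta_0>0$ such that, for $x'\in A$, $y'\in B$ and $0\leq t\leq\delta_0$,
\[ \chi(a_tx')=1,\qquad\chi(a_ty')=0,\qquad\frac{d}{dt}\tau(a_tx')\geq1. \]
Given $N$, take $0<\delta\leq\delta_0$ with $a_t\in N$ for $0\leq t\leq\delta$, and put $v=\chi\sin(2\pi\tau/\delta)$.
For $0\leq t\leq\delta$, the function $v(a_tx')$ takes both values $\pm1$, whereas $v(a_ty')=0$.
So \eqref{eq: oscillation} holds with $g=e$ and some $n=a_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: pro-discrete}]
Choose $\chi\in C(X,I)$ which equals $1$ near $x$, and equals $0$ on $Y$ and near $y$.
Take closed neighborhoods $A,B$ of $x,y$ and a compact open subgroup $N_0$ such that $\chi=1$ on $N_0A$ and $\chi=0$ on $N_0B$.
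It is enough to check the hypothesis of Lemma \ref{lemma: oscillation} when $N\subset N_0$ is a compact open normal subgroup of $G$.
The set $Z=NA$ is an $N$-space disjoint from $Y$, so it contains no exceptional point.

We claim that Corollary \ref{corollary: profinite} applies to $Z$.
Otherwise $N/\core_N(N_z)$ is virtually pro-$p$ for some $z\in Z$ and some $p$.
Since $G$ is pro-discrete, there is a compact open normal subgroup $N'\subset N$ of $G$ whose image in this quotient is a pro-$p$ group.
Let $L$ be the intersection of all open normal subgroups of $N'$ whose index is a power of $p$.
Then $L\subset\core_N(N_z)$, so $L$ fixes $z$.
Also, $L$ is invariant under all continuous automorphisms of $N'$, so it is normal in $G$.
The group $G/L$ is pro-discrete and has the open pro-$p$ subgroup $N'/L$. Thus it is $p$-discrete and $z$ is exceptional, a contradiction.

Let $h$ be given by Corollary \ref{corollary: profinite}. Extend it to a continuous function $X\to I$ and put $v=\chi h$.
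For $(x',y')\in A\times B$, the function $v$ takes the values $0$ and $1$ on $Nx'$ and vanishes on $Ny'$.
So \eqref{eq: oscillation} holds with $g=e$ and some $n\in N$.
\end{proof}

The proof of Theorem \ref{theorem: main} is now complete.

\begin{remark} \label{remark: other groups}
Proposition \ref{proposition: flows and conjugation} uses neither compact generation nor local compactness.
Suppose that the one-parameter subgroups and the infinitesimal elements of a topological group generate a dense subgroup.
Then they move every non-fixed point of every $G$-space, and \eqref{eq: generic} with $Y=\fix(X)$ shows that
the group satisfies the generic Bebutov--Kakutani theorem.
One example is $\mathrm{SL}_n$ over the adeles of $\mathbb{Q}$, where the elementary matrices supported at one place are infinitesimal.
Another is the Polish group of all permutations of $\mathbb{N}$, where the transpositions are infinitesimal.
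For the first example the Lipschitz version follows from Proposition \ref{proposition: filter}.
\end{remark}

\section{Obstructions and proofs of Theorems \ref{theorem: classification} and \ref{theorem: compact}} \label{section: obstructions}

If $\bar G$ is a quotient of $G$, a $\bar G$-space is also a $G$-space, and it has the same generators for both groups.
So it is enough to construct obstructions for quotients.

\subsection{Discrete quotients} \label{subsection: discrete}

Let $\Gamma$ be a nontrivial countable discrete group. It acts on functions on $\Gamma$ by $(gx)(h)=x(hg)$. Fix $\gamma\neq e$ and let
\[ Z=\{c\colon\Gamma\to\{0,1,2\}\mid c(\gamma g)\neq c(g)\text{ for all }g\in\Gamma\}. \]
This is the set of proper $3$-colorings of a graph of degree at most two. So every proper partial coloring extends to a point of $Z$.
The $\Gamma$-space $Z$ has at least two points and no fixed point.

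\begin{proposition} \label{proposition: not generic}
The real-valued generators of $X=Z\times[-1,1]^\Gamma$ are not dense in $C(X,\R)$.
\end{proposition}

\begin{proof}
Let $f\in C(X,\R)$ satisfy $|f(c,a)-a(e)|\leq1$ for all $(c,a)\in X$. For each $c\in Z$, the continuous map $a\mapsto a-J_f(c,a)$
sends $[-1,1]^\Gamma$ into itself. By the Schauder--Tychonoff theorem it has a fixed point $a_c$.
Then $J_f(c,a_c)=0$ for every $c\in Z$, so $J_f$ is not injective.
\end{proof}

The next argument is essentially the computation of sofic mean dimension in \cite{Li}.

\begin{proposition} \label{proposition: sofic}
If $\Gamma$ is sofic, then $X=Z\times([-1,1]^2)^\Gamma$ has no real-valued generator.
\end{proposition}

\begin{proof}
Suppose that $f$ is one. By compactness there are $\eta>0$ and a finite set $T\ni e$ such that, for $x=(c,a)$ and $x'=(c',a')$,
\begin{equation} \label{eq: finite window}
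\max_{t\in T}|f(tx)-f(tx')|<\eta\quad\Longrightarrow\quad\|a(e)-a'(e)\|<2.
\end{equation}
There are also a finite set $E\ni e$ and a continuous function $f'$ on $(\{0,1,2\}\times[-1,1]^2)^E$ with $|f(x)-f'(x|_E)|<\eta/2$ for all $x\in X$.

Put $F=ET\cup\gamma ET$. Soficity gives a finite set $\Omega$, permutations $\sigma_g$ of $\Omega$, and a subset $\Omega_0$ with $|\Omega_0|>|\Omega|/2$
such that, for $\omega\in\Omega_0$ and $g,h\in F$, we have $\sigma_g\sigma_h\omega=\sigma_{gh}\omega$, and $\sigma_g\omega\neq\sigma_h\omega$ if $g\neq h$.
In particular $\sigma_e\omega=\omega$.
Choose $c\colon\Omega\to\{0,1,2\}$ with $c(\sigma_\gamma\omega)\neq c(\omega)$ whenever $\sigma_\gamma\omega\neq\omega$.
For $b\in([-1,1]^2)^{\Omega_0}$, extended by zero to $\Omega$, define $\Phi(b)\in\R^\Omega$ by
\[ \Phi(b)(\omega)=f'\bigl((c(\sigma_g\omega),b(\sigma_g\omega))_{g\in E}\bigr). \]
Since $2|\Omega_0|-1\geq|\Omega|$, the Borsuk--Ulam theorem gives a boundary point $b$ of the cube with $\Phi(b)=\Phi(-b)$.
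Take $\omega\in\Omega_0$ with $\|b(\omega)\|=1$.
The coloring $g\mapsto c(\sigma_g\omega)$ is proper on $ET$, so there are $x^\pm\in X$ with
$x^\pm(g)=(c(\sigma_g\omega),\pm b(\sigma_g\omega))$ for $g\in ET$.
For $t\in T$ we have $f'((tx^\pm)|_E)=\Phi(\pm b)(\sigma_t\omega)$, and hence $|f(tx^+)-f(tx^-)|<\eta$.
This contradicts \eqref{eq: finite window}, since $\|2b(\omega)\|=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: classification}]
A nontrivial $p$-discrete group has a nontrivial discrete quotient. So if $G$ has none, then $\exc(X)=\fix(X)$ for every $G$-space $X$.
A generator of $\fix(X)$ is just an injective continuous function.
Theorem \ref{theorem: main} therefore gives both the generic Bebutov--Kakutani theorem and statement (1).
If $G$ has a nontrivial discrete quotient, the generic theorem fails by Proposition \ref{proposition: not generic}.
Statement (2) is Proposition \ref{proposition: sofic}.
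\end{proof}

\subsection{Pro-$p$ quotients} \label{subsection: pro-p}

The construction in this subsection is modeled on that of Dranishnikov and Levin \cite{DL}, who used the equivariant Sullivan conjecture.
We use the Segal conjecture, which handles all pro-$p$ groups at once.

Let $Q$ be a finite group, $Z$ a finite $Q$-CW complex and $V$ an orthogonal representation of $Q$.
Write $S^V$ for the one-point compactification of $V$, based at $\infty$, and $Z_+$ for $Z$ with a disjoint base point.
The equivariant stable cohomotopy group
\[ \pi_Q^V(Z)=\varinjlim_W\,[S^W\wedge Z_+,\,S^{W\oplus V}]^Q, \]
where $W$ runs over the representations of $Q$, is a finitely generated abelian group.
The \emph{Euler class} $a_Q(Z,V)\in\pi_Q^V(Z)$ is represented by the map $Z_+\to S^V$ sending $Z$ to $0$.
It has three immediate properties.
\begin{enumerate}
\item[(a)] It is natural under equivariant maps $Z'\to Z$.
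\item[(b)] It vanishes if there is an equivariant map $\psi\colon Z\to V\setminus\{0\}$. Indeed $t\psi$ $(0\leq t\leq\infty)$ is a null-homotopy.
\item[(c)] For a normal subgroup $M$, restricting maps to $M$-fixed points gives a homomorphism $\pi_Q^V(Z)\to\pi_{Q/M}^{V^M}(Z^M)$
which sends the Euler class to the Euler class.
\end{enumerate}
Let $E_kQ$ be the join of $k+1$ copies of $Q$. It is a finite free $Q$-complex, and $\bigcup_kE_kQ$ is contractible.
We use Carlsson's solution of the Segal conjecture \cite{Carlsson} in the following form; see \cite{AHJM} and \cite[Chapter XX]{May}.

\begin{theorem}[Carlsson] \label{theorem: Segal}
If $Q$ is a finite $p$-group, the projections $Z\times E_kQ\to Z$ induce an isomorphism
\[ \pi_Q^V(Z)\otimes\Z_p\longrightarrow\varprojlim_k\,\bigl(\pi_Q^V(Z\times E_kQ)\otimes\Z_p\bigr). \]
\end{theorem}

\begin{proposition} \label{proposition: pro-p}
Let $P$ be an infinite metrizable pro-$p$ group and $m\geq1$.
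There is a free $P$-space $X$ such that every $f\in C(X,\R^m)$ is constant on some orbit.
\end{proposition}

\begin{proof}
Take open normal subgroups $P=P_0\supset P_1\supset\cdots$ with trivial intersection, and put $Q_n=P/P_n$.
Let $V_n$ be the representation of $Q_n$ on the mean-zero functions $Q_n\to\R^m$.
We choose integers $k_1,k_2,\dots$ inductively so that the $Q_n$-complex $Z_n=\prod_{j=1}^nE_{k_j}Q_j$ satisfies
\begin{equation} \label{eq: Euler class}
a_{Q_n}(Z_n,V_n)\neq0\quad\text{in }\pi_{Q_n}^{V_n}(Z_n)\otimes\Z_p.
\end{equation}
For $n=0$ the group is trivial, $Z_0$ is a point, $V_0=0$, and the class is $1\in\Z_p$.
Assume \eqref{eq: Euler class} for $n$. The subgroup $M=P_n/P_{n+1}$ of $Q_{n+1}$ acts trivially on $Z_n$, and $V_{n+1}^M=V_n$.
By (c), the class $a_{Q_{n+1}}(Z_n,V_{n+1})$ is nonzero after tensoring with $\Z_p$.
By Theorem \ref{theorem: Segal} and (a), the same holds on $Z_n\times E_kQ_{n+1}$ for some $k$. We take this $k$ as $k_{n+1}$.

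The group $P$ acts freely on $X=\prod_{j\geq1}E_{k_j}Q_j$. Suppose that $f\in C(X,\R^m)$ is constant on no orbit.
By compactness, the diameters of the sets $f(Px)$ have a positive lower bound.
So we can approximate $f$ by a function $f'$ which factors through some $Z_n$ and is still constant on no orbit.
Subtracting from $g\mapsto f'(gz)$ its mean defines an equivariant map $Z_n\to V_n\setminus\{0\}$.
This contradicts (b) and \eqref{eq: Euler class}.
\end{proof}

\begin{corollary} \label{corollary: virtually pro-p}
If a compact metrizable group $K$ is virtually pro-$p$, then for each $m$ some free $K$-space has no $\R^m$-valued generator.
\end{corollary}

\begin{proof}
If $K$ is finite, take $K\times I^{m|K|+1}$. Otherwise let $P$ be an open pro-$p$ subgroup, with $K=k_1P\sqcup\dots\sqcup k_rP$.
Let $X$ be given by Proposition \ref{proposition: pro-p} with $mr$ in place of $m$.
The induced space $X'=K\times_PX$ is a free $K$-space containing $X$.
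For $f\in C(X',\R^m)$, the map $x\mapsto(f(k_1x),\dots,f(k_rx))$ on $X$ is constant on some orbit $Px$.
Then $J_f$ is constant on the infinite set $Px$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: compact}]
If a free $K$-space has an exceptional point, then $K$ itself is virtually pro-$p$ for some $p$.
If all virtually pro-$p$ quotients of $K$ are finite, then every exceptional point has a finite orbit.
So in both ``if'' parts we have $\exc(X)=\emptyset$, and Theorem \ref{theorem: main} applies.
The ``only if'' parts follow from Corollary \ref{corollary: virtually pro-p}, applied to $K$ in (1) and to an infinite quotient of $K$ in (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary: isometry}]
Let $K$ be the closure of $\{T^n\mid n\in\Z\}$ in the isometry group of $X$. It is a compact metrizable abelian group,
and the orbit closure of $x$ is the group $K/K_x$.
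Quotients of virtually pro-$p$ groups are virtually pro-$p$, so the hypothesis implies that the $K$-space $X$ has no exceptional point.
By Theorem \ref{theorem: main} it has a generator $f\colon X\to I$.
The powers of $T$ are dense in $K$, so $x\mapsto(f(T^nx))_{n\in\Z}$ is injective.
\end{proof}

\end{document}
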